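\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ot}{\widetilde O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{LOWER ORDER TERMS IN THE RESONANCE DENSITY OF SCHR\"ODINGER OPERATORS WITH GENERIC POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cunningham showed that the integrated resonance counting function of a Baire typical bounded potential in a ball of radius $a$ attains the optimal bound $c_d(ar)^d/d$ as an upper limit. We find the next term, in every dimension $d\ge2$ and on every nonphysical sheet. It is $-b_d(ar)^{d-1}\log(ar)$, with an explicit $b_d>0$. The two-term expression is an upper bound, up to $O(r^{d-1})$, for every potential. For any $\omega(r)\to\infty$ it is attained up to $o(r^{d-1}\omega(r))$, as an upper limit by a Baire typical potential and as a true limit by almost every potential. This precision is the best possible. For almost every potential that is $C^1$ on the closed ball we also find the third term, which is given by a formula of Szeg\H o type in the boundary values of the potential.
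\end{abstract}

\section{INTRODUCTION}

Let $V$ be a bounded, compactly supported function on $\R^d$, $d\ge2$. The resonances of $-\Delta+V$ are the poles of the continuation of $(-\Delta+V-\lambda^2)^{-1}\colon L^2_c\to H^2_{\rm loc}$ from the upper half-plane $\C_+$. They lie in $\C$ for odd $d$, and on the Riemann surface of the logarithm for even $d$; see \cite{DZ}. This paper concerns the terms that follow the leading one when the resonances of a generic potential are counted.

For even $d$ and $m\in\Z\setminus\{0\}$, let $n_{V,m}(r)$ be the number of resonances, with multiplicity, such that $m\pi<\arg\lambda<(m+1)\pi$ and $0<|\lambda|<r$. For odd $d$ we allow only $m=1$, and $n_{V,1}(r)$ counts all resonances with $0<|\lambda|<r$. The words ``every $m$'' refer to this convention. Put
\[
N_{V,m}(r)=\int_0^r n_{V,m}(t)\,\frac{dt}t .
\]
Let $\B_a=\{|x|<a\}$ and $\F=\R$ or $\C$. Functions on $\overline\B_a$ are extended by zero. Set
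\[
\rho(z)=\log\frac{1+\sqrt{1-z^2}}z-\sqrt{1-z^2},\qquad \mathcal K=\{z\in\C_+:\Re\rho(z)<0\},
\]
\[
c_d=\frac{2d}{\pi(d-2)!}\int_{\mathcal K}\frac{-\Re\rho(z)}{|z|^{d+2}}\,dx\,dy .
\]
Every $V\in L^\infty(\B_a;\C)$ satisfies
\begin{equation}\label{old1}
N_{V,m}(r)\le \frac{c_d}d(ar)^d+O(r^{d-1}\log r).
\end{equation}
For odd $d$ this is due to Dinh--Vu \cite{DV}, after Zworski \cite{Zw2} and Stefanov \cite{St}. For even $d$ it is due to Cunningham \cite{Cu}. Call a dense $G_\delta$ set \emph{Baire typical}. The main result of \cite{Cu}, Theorems 1.1 and 1.2 there, is that
\begin{equation}\label{old2}
\varlimsup_{r\to\infty}\frac{N_{V,m}(r)-c_d(ar)^d/d}{r^d}=0\quad\text{for every }m
\end{equation}
on a Baire typical subset of $L^\infty(\B_a;\F)$. Our first theorem gives \eqref{old2} with the optimal denominator. This requires a second term, so we define
\[
\cN_d(r)=\frac{c_d}d\,r^d-b_d\,r^{d-1}\log r,\qquad b_d=\frac2{\pi(d-2)!}\int_{\mathcal K}\frac{dx\,dy}{|z|^{d+1}} .
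\]

\begin{thm}\label{T1}
Let $d\ge2$, $a>0$, and let $\omega$ be any positive function with $\omega(r)\to\infty$. Then
\[
\Big\{V\in L^\infty(\B_a;\F):\ \varlimsup_{r\to\infty}\frac{N_{V,m}(r)-\cN_d(ar)}{r^{d-1}\omega(r)}=0\ \text{ for every }m\Big\}
\]
is Baire typical. This is false for $\omega\equiv1$, even if $\cN_d(ar)$ is replaced by any other function of $r$ and $m$.
\end{thm}

The upper estimate holds without exception, so the error in \eqref{old1} is in fact negative.

\begin{thm}\label{T2}
There is a constant $C_d$ such that, for every nonzero $V\in L^\infty(\B_a;\C)$ and every $m$,
\[
\varlimsup_{r\to\infty}\frac{N_{V,m}(r)-\cN_d(ar)}{(ar)^{d-1}}\le C_d+\frac{b_d}2\log\big(|m|a^2\|V\|_\infty\big).
\]
\end{thm}

With a measure-theoretic notion of genericity we obtain a limit. Following \cite{HSY}, a property holds for \emph{almost every} element of a Banach space if it holds on a Borel set all of whose translates have full measure for one compactly supported Borel probability measure. Such a set is dense.

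\begin{thm}\label{T3}
Let $d,a,\omega$ be as in Theorem \ref{T1}. For almost every $V\in L^\infty(\B_a;\F)$ and every $m$,
\[
N_{V,m}(r)=\cN_d(ar)+o\big(r^{d-1}\omega(r)\big)\quad\text{as }r\to\infty .
\]
\end{thm}

The term of order $r^{d-1}$ depends on the potential, and we can compute it when $V$ has boundary values. Write $\langle\cdot\rangle$ for the mean over $\partial\B_a$, and for $V\in C(\overline\B_a)$ set
\[
\beta_m(V)=\frac{b_d}2\Big\langle\log\frac{|m|a^2|V|}4\Big\rangle-\frac1{\pi(d-2)!}\int_{\mathcal K}\frac{\log|1-z^{-2}|}{|z|^{d+1}}\,dx\,dy\ \in[-\infty,\infty).
\]

\begin{thm}\label{T4}
Let $d\ge2$ and $a>0$.

(a) For almost every $V\in C^1(\overline\B_a;\F)$ and every $m$, the number $\beta_m(V)$ is finite and
\[
N_{V,m}(r)=\frac{c_d}d(ar)^d-b_d(ar)^{d-1}\log(ar)+\beta_m(V)(ar)^{d-1}+o(r^{d-1}).
\]

(b) For every $V\in C(\overline\B_a;\F)$ and every $m$,
\[
\varlimsup_{r\to\infty}\frac{N_{V,m}(r)-\cN_d(ar)}{(ar)^{d-1}}\le\beta_m(V).
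\]
Equality holds for every $m$ on a Baire typical subset of $C(\overline\B_a;\F)$.
\end{thm}

In (a) the boundary values may change sign or wind around zero.

Generic lower bounds for resonances go back to Christiansen \cite{Ch1} and Christiansen--Hislop \cite{CH1,CH2}, who found the order of growth. Christiansen \cite{Ch2} proved \eqref{old2} for odd $d$ outside pluripolar subsets of suitable analytic families. For such families, \cite{DV} and \cite{Cu} give $n_{V,m}(r)=c_d(ar)^d+O(r^{d-3/16+\varepsilon})$; see also \cite{DN}. For certain radial potentials with a jump they obtain the exponent $d-3/4+\varepsilon$, refining \cite{Zw1}. These remainders are all too large to detect the second term. Taking difference quotients of step $r^{1/2}$ in Theorem \ref{T3} replaces $3/16$ by $1/2$ for almost every $V$, although our families have infinitely many parameters.

Two questions are left open. We do not know whether the upper limit in Theorem \ref{T1}, or even in \eqref{old2}, is a limit on a Baire typical set. Nor do we prove a two-term expansion for the unintegrated function $n_{V,m}$.

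The proofs rest on writing the determinant of \cite{CH2} as $e^U\det M$, where $U$ does not depend on $V$ and $M$ is uniformly bounded. Both terms of $\cN_d$ come from $U$, which we estimate by refining the computations of \cite{St,DV}. The logarithm arises because each exponentially large mode carries a factor $r^{-2}$. For radial potentials this factor is visible in \cite{Zw1} and \cite[(3.28)]{Cu}. The main work is to bound $\det M$ from below at all large radii, and for this we use two random perturbations. The first makes $M^{-1}$ polynomially bounded. It exploits the complex symmetry of $M$, an idea due to Sj\"ostrand \cite{Sj1,Sj2} in his work on multiplicative random perturbations. The resulting error in $\log|\det M|$ is as large as the second term itself. The second perturbation removes this loss by means of about $\log r$ independent variables placed near $\partial\B_a$. Here we use subharmonicity in the potential, as introduced in \cite{Ch1}.

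Section \ref{S2} sets up the determinant and proves Theorem \ref{T2}. Section \ref{S3} treats the random perturbations, and Section \ref{S4} computes the third term. Section \ref{S5} deduces Theorems \ref{T3}, \ref{T4} and \ref{T1}.

\section{PRELIMINARIES AND PROOF OF THEOREM \ref{T2}}\label{S2}

Replacing $V$ by $a^2V(a\,\cdot)$, we take $a=1$, and write $\B=\B_1$, $\Sp=\partial\B$. Throughout, $\lambda=re^{i\theta}$ with $0\le\theta\le\pi$, and $y=\Im\lambda$. Unless stated otherwise, constants depend only on $d$, $m$ and a bound for $\|V\|_\infty$, and $r$ is large in terms of these. We write $\Ot(x)$ for $O(x\log^Cr)$ and $\|\cdot\|_1$ for the trace norm. The finer estimates are made in the region
\[
\cG=\{\lambda:\sin\theta\ge(\log r)^{-2}\}.
\]

\subsection{The determinant}

Let $(Y_\alpha)$ be a real orthonormal basis of spherical harmonics. Put
\[
\nu=\nu_\alpha=\deg Y_\alpha+\tfrac{d-2}2,\qquad u_\alpha(x)=|x|^{1-d/2}J_\nu(\lambda|x|)Y_\alpha(x/|x|).
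\]
Let $R_0$ be the free resolvent compressed to $L^2(\B)$. Let $\mathcal T$ be the operator on $L^2(\B)$ with kernel
\[
i\pi(2\pi)^{-d}\lambda^{d-2}\int_\Sp e^{i\lambda(x-x')\cdot e}\,de=i\pi\sum_\alpha u_\alpha(x)u_\alpha(x').
\]
We use the following known facts. For even $d$ see \cite[Sections 1 and 2]{CH2}. For odd $d$, where $\mathcal T=R_0(\lambda)-R_0(-\lambda)$, see \cite[Chapter 3]{DZ}. First, $\|R_0\|\le C/r$ for $y\ge0$, while $\|\mathcal T\|\le C/r$ and $\|\mathcal T\|_1\le Cr^{d-2}$ for $0\le y\le1$. Thus $X=(I+R_0V)^{-1}$ has norm at most $2$ for $r\ge C(1+\|V\|_\infty)$. Second, in this range
\[
f(\lambda)=f_{V,m}(\lambda)=\det(I-mVX\mathcal T)
\]
is holomorphic. With finitely many exceptions, its zeros in $\C_+$ are the $\lambda$ for which $e^{im\pi}\lambda$ is a resonance, and multiplicities agree. Third, $n_{V,m}(r)$ is finite for each $r$.

The bounds on $\mathcal T$ give $\log f=O(r^{d-2})$ for $0\le y\le1$. Apply the argument principle in a half-annulus and integrate in the outer radius, as in \cite[proof of Lemma 3.1]{CH2}. This yields, with a constant depending on $V$,
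\begin{equation}\label{jensen}
N_{V,m}(r)=\frac1{2\pi}\int_0^\pi\log|f(re^{i\theta})|\,d\theta+O(r^{d-2}\log r).
\end{equation}

Define the isometry $P\colon L^2(\Sp)\to L^2(\B)$ by $PY_\alpha=u_\alpha/\|u_\alpha\|$. Let $\sigma$ be the diagonal operator with entries
\[
\sigma_\nu(\lambda)=\pi\|u_\alpha\|^2=\pi\int_0^1|J_\nu(\lambda t)|^2t\,dt .
\]
Denoting transposes by a superscript $t$, put
\[
T=-imP^tVXP,\qquad S=\sigma^{1/2}(I+\sigma)^{-1/2},\qquad M=I+S(T-I)S,
\]
and $U_\kappa=\sum_\alpha\log(1+\kappa\sigma_\nu)$, $U=U_1$. Since $\mathcal T=iP\sigma P^t$,
\begin{equation}\label{factor}
f=\det(I+\sigma^{1/2}T\sigma^{1/2})=e^U\det M .
\end{equation}
Moreover
\begin{equation}\label{born}
T^t=T,\qquad\|T\|\le2|m|\|V\|_\infty,\qquad\|T+imP^tVP\|\le C|m|\|V\|_\infty^2/r,
\end{equation}
where $C$ depends only on $d$. If $D\ge0$ is Hilbert--Schmidt and $Q$ is bounded, expansion in exterior powers gives
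\begin{equation}\label{ext}
|\det(I+DQD)|\le\det(I+\|Q\|D^2).
\end{equation}

\subsection{Bessel functions}

For $\nu\ge0$ and $y>0$ let $\mu=\mu_\nu(\lambda)=\sqrt{\nu^2-\lambda^2}$, with $\Re\mu>0$, and
\[
\varphi_\nu(\lambda)=\Re\mu-\nu\log\Big|\frac{\nu+\mu}\lambda\Big|=-\nu\Re\rho(\lambda/\nu),\qquad\varphi_0=y .
\]
This is the real part of a primitive of $\mu/\lambda$. Also $\partial_\nu\mu=\nu/\mu$ and $|\mu|^4=(\nu^2-r^2)^2+4\nu^2y^2$. Hence
\begin{equation}\label{mu}
r\partial_r\varphi_\nu=\Re\mu\ge y,\qquad\partial_\theta\varphi_\nu=-\Im\mu,\qquad(\nu^2+r^2)\sin\theta\le|\mu|^2\le\nu^2+r^2 .
\end{equation}
In particular $\varphi_\nu$ increases with $\theta$ up to $\pi/2$, and it is symmetric about $\pi/2$.

Let $s=-\partial_\nu\varphi_\nu=\log|(\nu+\mu)/\lambda|\ge0$. The point $\nu/\lambda$ lies on the ellipse with semi-axes $\cosh s$ and $\sinh s$. So $s$ increases with $\nu$, $\cosh s\ge\nu/r$ and $\sinh s\ge(\nu/r)\sin\theta$. Thus $\varphi_\nu$ is concave and decreasing in $\nu$, and $\varphi_\nu\le-\nu/6$ for $\nu\ge2r$. For $\nu=r$ it is nonnegative, since it vanishes at $\theta=0$. It therefore has a single zero $\nu=L(\lambda)\in[r,2r]$, and $\nu<L$ exactly when $\lambda/\nu\in\mathcal K$. By concavity and the bound on $\sinh s$,
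\begin{equation}\label{slope}
|\varphi_\nu|\ge\tfrac12|\nu-L|\sin\theta\quad(\nu\ge0),\qquad-\partial_\nu\varphi_\nu\ge\tfrac13\sin\theta\quad(\nu\ge r/2).
\end{equation}

Debye's formula \cite[Chapter 10, \S\S7--8]{Ol} says that for fixed $\theta\in(0,\pi)$, uniformly in $r>0$,
\begin{equation}\label{debye}
|J_\nu(\lambda)|^2=\frac{e^{2\varphi_\nu}}{2\pi|\mu|}(1+o(1))\quad\text{as }\nu\to\infty .
\end{equation}
We need a cruder version that is uniform in $\theta$. Put $p=p_\nu(\lambda)=\lambda J_\nu'(\lambda)/J_\nu(\lambda)$.

\begin{lm}\label{bessel}
Let $2\nu\in\{0,1,2,\dots\}$, $r\ge1$, $y>0$ and $\cL=\log\frac{2(r+\nu)}{(1+\nu)\sin\theta}$. With absolute constants,
\begin{gather}
|p|\le\frac{4(r+\nu)}{\sin\theta},\qquad c\sin\theta\le\frac{(r+\nu)\sigma_\nu}{|J_\nu(\lambda)|^2}\le\frac C{\sin^2\theta},\label{b1}\\
\log|J_\nu(\lambda)|^2=2\varphi_\nu-\log(r+\nu)+O(\cL),\qquad\log\sigma_\nu=2\varphi_\nu-2\log(r+\nu)+O(\cL).\label{b2}
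\end{gather}
\end{lm}

\begin{proof}
The function $h(t)=J_\nu(\lambda t)$ solves $(t\partial_t)^2h=(\nu^2-\lambda^2t^2)h$. Multiply by $\bar\lambda\bar h/t$, integrate, and take imaginary parts:
\begin{equation}\label{energy}
-\Im(\bar\lambda p)|h(1)|^2=y\int_0^1\big(|th'|^2+(\nu^2+r^2t^2)|h|^2\big)\frac{dt}t\ge\frac y\pi(\nu^2+r^2)\sigma_\nu .
\end{equation}
So $ip/\lambda$ has positive real part in $\C_+$. Since $0<p(ir)=\nu+rI_{\nu+1}(r)/I_\nu(r)\le\nu+r$, the Schwarz lemma gives the bound on $p$, for all $r>0$. The upper bound on $\sigma_\nu$ follows from \eqref{energy}. The lower bound follows from $|h'/h|\le8(r+\nu)/\sin\theta$ on $[\frac12,1]$.

Let $\mathcal E=|\mu||J_\nu|^2+|\lambda J_\nu'|^2/|\mu|$. By \eqref{mu} and \eqref{b1}, $\mathcal E=(r+\nu)|J_\nu|^2e^{O(\cL)}$. For $\partial=r\partial_r$ or $\partial=\partial_\theta$, Bessel's equation gives
\[
|\partial\log\mathcal E|\le2|\partial\varphi_\nu|+r^2/|\mu|^2 .
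\]
At $\lambda=ir$ we have $\mathcal E\ge ce^{2\varphi_\nu}$, by \eqref{debye} and, for bounded $\nu$, by $I_\nu(r)\sim e^r/\sqrt{2\pi r}$. Along the arc from $ir$ to $\lambda$ the function $\varphi_\nu$ decreases, and the integral of $r^2/|\mu|^2$ is at most $\log(2/\sin\theta)$. Hence $\mathcal E\ge c\sin\theta\,e^{2\varphi_\nu}$.

For the reverse bound let $\nu>0$. As $\lambda\to0$,
\[
\mathcal Ee^{-2\varphi_\nu}\to2\nu^{2\nu+1}e^{-2\nu}/\Gamma(\nu+1)^2\le1/\pi .
\]
Along the ray from $0$ to $\lambda$ the function $\varphi_\nu$ increases, and
\[
\int_0^r\frac{t\,dt}{|\nu^2-t^2e^{2i\theta}|}\le\frac12\int_0^{r^2/\nu^2}\frac{dx}{\max(|1-x|,\sin\theta)}=O(\cL).
\]
So $\mathcal E\le e^{2\varphi_\nu+O(\cL)}$. For $\nu=0$ use instead $|J_0(\lambda)|\le e^y$ and $\cL\ge\log2r$. This proves the first formula in \eqref{b2}, and \eqref{b1} gives the second.
\end{proof}

In particular, for $y\ge1$,
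\begin{equation}\label{tail}
\sigma_\nu\le e^{-\nu/4}\quad(\nu\ge2r),\qquad\|S\|_1\le Cr^{d-1}.
\end{equation}
In $\cG$ the remaining modes are boundary layers. Let $\psi_\nu(t)=(\pi/\sigma_\nu)^{1/2}J_\nu(\lambda t)$, a unit vector in $L^2((0,1),t\,dt)$. Put
\[
\vartheta_\nu=J_\nu(\lambda)/|J_\nu(\lambda)|,\qquad\eta_\nu=\Re\mu/\mu .
\]
By \eqref{mu}, $\frac14\sin\theta\le|\eta_\nu|\le1$ for $\nu\le3r$.

\begin{lm}\label{layer}
For $\lambda\in\cG$ and $\nu\le3r$,
\[
\big\|\psi_\nu-\vartheta_\nu(2\Re\mu)^{1/2}t^\mu\big\|=\Ot(1/r),\qquad\sigma_\nu=\frac{\pi|J_\nu(\lambda)|^2}{2\Re\mu}\big(1+\Ot(1/r)\big).
\]
\end{lm}

\begin{proof}
Let $t_1=1-r^{-1}\log^4r$ and $t_1\le t\le1$. By \eqref{b2}, the harmonic function $\log|J_\nu|-\varphi_\nu$ is $O(\log r)$ on the disc of radius $y/4$ about $t\lambda$. Estimating its gradient, we get
\[
p_\nu(t\lambda)=\mu_\nu(t\lambda)+\Ot(1)=\mu_\nu(\lambda)+\Ot(1).
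\]
Thus $J_\nu(t\lambda)/J_\nu(\lambda)=t^\mu(1+\Ot(1/r))$ on $[t_1,1]$. On $(0,t_1)$ both $t^\mu$ and $J_\nu(t\lambda)/J_\nu(\lambda)$ have norm $O(r^{-\infty})$. For the latter, apply \eqref{b2} to $\sigma_\nu(t_1\lambda)$ and note that $\varphi_\nu(t_1\lambda)\le\varphi_\nu(\lambda)-\log^2r$ by \eqref{mu}. Since $\|t^\mu\|^2=1/(2\Re\mu+2)$, the lemma follows.
\end{proof}

\subsection{The two leading terms}

Define
\begin{gather*}
D_0(\theta)=\frac{2L(e^{i\theta})^{d-1}}{(d-1)!},\qquad H_1(\lambda)=\frac4{(d-2)!}\int_0^L\varphi_\nu(\lambda)\nu^{d-2}\,d\nu,\\
H_2(\lambda)=H_1(\lambda)-2D_0(\theta)r^{d-1}\log r .
\end{gather*}
The substitution $z=\lambda/\nu$ gives $\frac1{2\pi}\int_0^\pi D_0\,d\theta=b_d/2$ and $\frac1{2\pi}\int_0^\pi H_2\,d\theta=\cN_d(r)$. So \eqref{jensen} becomes
\begin{equation}\label{main}
\frac{N_{V,m}(r)-\cN_d(r)}{r^{d-1}}=\frac1{2\pi}\int_0^\pi\cR(re^{i\theta})\,d\theta+o(1),\qquad\cR:=\frac{\log|f|-H_2}{r^{d-1}} .
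\end{equation}
Since $\varphi_\nu\le y$, we have $\cR=O(\log r)$ for $y\le1$.

\begin{lm}\label{sums}
Fix $\kappa>0$ and let $r$ be large in terms of $\kappa$. With constants depending only on $d$,
\[
\frac{U_\kappa-H_2}{r^{d-1}}=\begin{cases}O(\log r),&y\ge1,\\ D_0(\theta)\log\kappa+O\big(\log(2/\sin\theta)\big),&\lambda\in\cG .\end{cases}
\]
\end{lm}

\begin{proof}
For $d\ge4$, a given $\nu$ has multiplicity $2\nu^{d-2}/(d-2)!+O(\nu^{d-4})$. For $d=2,3$ this holds with no error, except that $\nu=0$ has multiplicity one. Hence $\#\{\alpha:\nu<L\}=D_0r^{d-1}+O(r^{d-2})$. The derivative of $\nu\mapsto\nu^{d-2}(\varphi_\nu)_+$ has total variation $O(r^{d-2})$. So the trapezoid rule (for even $d$) or the midpoint rule (for odd $d$) gives
\begin{equation}\label{riemann}
\sum_\alpha2(\varphi_\nu)_+=H_1+O(r^{d-2}).
\end{equation}
By \eqref{tail}, the terms with $\nu>2r$ contribute $O(1)$ to $U_\kappa$. For the others, \eqref{b2} gives
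\[
\log(1+\kappa\sigma_\nu)=\big(2\varphi_\nu-\log(r^2/\kappa)\big)_++O(\cL),
\]
and the sum of these errors is $O(r^{d-1}\log(2/\sin\theta))$. The first estimate follows. In $\cG$, by \eqref{slope}, only $\Ot(r^{d-2})$ indices $\alpha$ satisfy $0<2\varphi_\nu<\log(r^2/\kappa)$. This gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{factor}--\eqref{ext}, $\log|f|\le U_\kappa$ for $\kappa=2|m|\|V\|_\infty$. So for large $r$
\begin{equation}\label{upper}
\cR\le C\log r\ \text{ for all }\theta,\qquad\cR\le D_0(\theta)\log\kappa+C(d)\log(2/\sin\theta)\ \text{ in }\cG .
\end{equation}
The angles outside $\cG$ have measure $O(\log^{-2}r)$. Now apply \eqref{main}.
\end{proof}

Taking for $\kappa$ an upper bound of $2|m|\|V\|_\infty$, we also see that $\log|f|\le Cr^d$ uniformly on bounded sets of potentials.

\section{LOWER BOUNDS UNDER RANDOM PERTURBATIONS}\label{S3}

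We use the following standard form of the Riesz decomposition.

\medskip\noindent
(R) \emph{Let $u\le1$ be subharmonic in $|z|<3$, with $\max_{|z|\le1}u\ge-1$. Then
\[
u(z)=\int_{|\zeta|<2}\log|z-\zeta|\,d\mathfrak m(\zeta)+h(z),
\]
where the Riesz measure $\mathfrak m$ has mass at most $C$ in $|\zeta|<2$, and $h$ is harmonic with $|h|\le C$ in $|z|<3/2$. The constant is absolute.}
\medskip

By Jensen's inequality, (R) implies $\int_{-1}^1e^{-cu(x)}dx\le C$ with absolute constants $c,C>0$.

Put $A=3d+8$. Call a measurable set $E\subset\{y\ge1,\ r\text{ large}\}$ \emph{negligible} if $E\cap\{R\le r\le2R\}$ has area $O(R^{-2d-6})$.

\begin{lm}\label{negl}
For each $V$ and $m$, the set where $y\ge1$ and $\log|f|<-r^A$ is negligible. For every negligible $E$, the function $r^d+|\log|f||$ is integrable on $E$. A random set $E$ with $\mathbb P(\lambda\in E)\le r^{-A}$ for all large $r$ is almost surely negligible.
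\end{lm}

\begin{proof}
From $\log|f|\le Cr^d$, \eqref{jensen} and $N_{V,m}\ge0$, the $L^1$ norm of $\log|f|$ on a half-annulus $r\asymp R$ is $O(R^{d+2})$. Chebyshev's inequality gives the first claim. The $L^2$ norm of a subharmonic function on a disc of radius $\frac12$ is at most a constant times its $L^1$ norm on the concentric unit disc. So the $L^2$ norm on $\{R\le r\le2R,\ y\ge1\}$ is also $O(R^{d+2})$, and Cauchy--Schwarz gives the second claim. For the third, the sum over $R=2^j$ of $R^{2d+6}$ times the area has finite expectation.
\end{proof}

\subsection{A polynomial bound for the inverse}

All random variables $\xi_k$ and $\xi_{j,i}$ below are independent and uniform in $[-1,1]$. On $\overline\B$ let
\[
W'=\sum_{k\in\Z^d}(1+|k|)^{-d-2}\xi_ke_k,\qquad e_k(x)=\cos(k\cdot x)+\sin(k\cdot x).
\]
The law of $W'$ has compact support in $C^1(\overline\B;\R)$.

\begin{prop}\label{inverse}
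There is $B>0$ such that, for every $V\in L^\infty(\B;\C)$ and every $m$, the potential $V+W'$ almost surely satisfies
\[
\|M^{-1}\|\le r^B\quad\text{and}\quad\cR=O(\log r)
\]
for all large $\lambda$ with $y\ge1$ outside a negligible set.
\end{prop}

\begin{proof}
The second bound follows from the first. Indeed, by Weyl's inequality and \eqref{tail},
\[
-\log|\det M|=\log|\det(I-M^{-1}S(T-I)S)|\le\tr\log(I+Cr^BS)\le Cr^{d-1}\log r,
\]
and we use \eqref{factor}, Lemma \ref{sums} and \eqref{upper}. To prove the first bound, fix $\lambda$ with $y\ge1$. In Steps 1 and 2, $V$ stands for the perturbed potential, $f(\lambda)\ne0$, and $\gamma=\|M^{-1}\|$.

\emph{Step 1: derivatives with respect to the potential.} Put $Z=SM^{-1}S$ and $K=-imXPZP^tX^t$. The operator $K$ is symmetric, and $\|K\|_1\le Cr^{d-1}\gamma$. Differentiation in a direction $w\in L^\infty(\B)$ gives $\partial_wX=-XR_0wX$ and $\partial_w(VX)=X^twX$. Therefore
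\[
\partial_w\log f=\tr(wK),\qquad\partial_wK=-KwK-XR_0wK-KwR_0X^t .
\]
Since $K(x,x')=K(x',x)$, we obtain for $\|w\|_\infty,\|w'\|_\infty\le2$
\begin{equation}\label{hess}
\partial_w\partial_{w'}\log f=-\iint_{\B\times\B}w(x)w'(x')K(x,x')^2\,dx\,dx'+O(r^{d-1}\gamma).
\end{equation}

\emph{Step 2: these derivatives control $\gamma$.} The identity
\[
M^{-1}=I-S(T-I)S+S(T-I)Z(T-I)S
\]
shows that $\gamma\le C(1+\|Z\|)$. Also $\|Z\|\le C\|K\|$, because $P$ is an isometry and $X^{-1}$ is bounded. So if $\gamma\ge r$, then $\iint|K|^2\ge c\gamma^2$.

By Green's formula and \eqref{b1},
\[
\|\nabla u_\alpha\|^2=\Re(\lambda^2)\|u_\alpha\|^2+\Re(p+1-d/2)|J_\nu(\lambda)|^2\le r^C(1+\nu)^2\|u_\alpha\|^2 .
\]
Further, $X=I-R_0VX$, and $\|\nabla R_0\|\le1/y$ by the Fourier transform. With \eqref{tail}, this shows that $XPS\colon L^2(\Sp)\to H^1(\B)$ has Hilbert--Schmidt norm at most $r^C$. Here and below such exponents depend only on $d$. Hence $\|K\|_{H^1(\B\times\B)}\le r^C\gamma$.

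Extend $K(x,x')^2$ by zero to the torus $(\R/2\pi\Z)^{2d}$. By the $W^{1,1}$ trace theorem on the convex set $\B\times\B$, the extension has total variation at most $r^C\gamma^2$. If $\gamma\ge r$, its Fej\'er mean of some order $r^{C}$ therefore has $L^1$ norm at least $c\gamma^2/2$. So one of its Fourier coefficients of frequency at most $r^C$ has modulus at least $r^{-C}\gamma^2$. As $e^{ik\cdot x}=\frac{1+i}2e_k+\frac{1-i}2e_{-k}$, we conclude from \eqref{hess} that in all cases
\begin{equation}\label{control}
\gamma\le r^{C}\Big(1+\max_{|k|,|k'|\le r^{C}}|\partial_{\xi_k}\partial_{\xi_{k'}}\log f|\Big).
\end{equation}

\emph{Step 3: probability.} By polarization it suffices to bound $(d/dt)^2\log f$ on the lines $\xi_k=t$ and $(\xi_k,\xi_{k'})=(t,t+s)$, $|s|\le2$, the other variables being fixed. On such a line $f$ is holomorphic for $|t|<3$, with $\log|f|\le r^A$. Suppose $\log|f|\ge-r^A$ at some $t\in[-1,1]$. Then (R), applied to $r^{-A}\log|f|$, gives
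\[
(d/dt)^2\log f=-\sum_i(t-t_i)^{-2}+O(r^A)\quad\text{on }[-1,1],
\]
with $O(r^A)$ zeros $t_i$. For $0<\delta<1$ this is $O(r^{3A}\delta^{-2})$ outside a set of length $\delta$. Take $\delta$ to be a large negative power of $r$, apply Fubini's theorem, and sum over $k,k'$. By \eqref{control}, for $B$ large,
\[
\mathbb P\big(\log|f(\lambda)|\ge-r^A\ \text{ and }\ \|M^{-1}\|>r^B\big)\le r^{-A}.
\]
Lemma \ref{negl} completes the proof.
\end{proof}

\subsection{Removing the logarithm}

Let $r_j=2^{2^j}$. For $j\ge1$ consider the shells
\[
\Sigma_j=\{x:r_{j+2}^{-1}<1-|x|\le r_{j-1}^{-1}\}.
\]
Each point lies in at most three of them. Partition $\Sigma_j$ into $k_j\le C2^j$ Borel sets $\Gamma_{j,i}$ of diameter at most $C2^{-j/(d-1)}$. Given numbers $\varepsilon_j\in(0,\frac12]$ tending to zero, let
\[
W''=\sum_{j\ge1}\varepsilon_j\sum_{i=1}^{k_j}\xi_{j,i}\mathbf 1_{\Gamma_{j,i}} .
\]
The law of $W''$ has compact support in $L^\infty(\B;\R)$.

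\begin{prop}\label{sharp}
Let $V\in L^\infty(\B;\C)$, $\lambda\in\cG$ and $r_j\le r<r_{j+1}$, with $j$ large. With probability at least $1-r^{-A}$, the potential $V+W''$ satisfies
\[
\cR(\lambda)\ge-\varepsilon_j^{-C}\log(2/\sin\theta).
\]
\end{prop}

Fix such a $\lambda$, so that $2^j\asymp\log r$. We condition on the variables attached to the other shells and absorb those terms in $V$. We drop the index $j$ and put $q=2/\sin\theta$. For $\|w\|_\infty\le r^{1/2}$ let
\[
g(w)=r^{1-d}\big(\log|f_{V+w,m}(\lambda)|-U(\lambda)\big)=r^{1-d}\log|\det M|,
\]
where $M$ and $T$ now belong to $V+w$. By \eqref{born},
\begin{equation}\label{lin}
T=-imP^twP+T',\qquad\|T'\|\le C_1,
\end{equation}
for some $C_1\ge1$. The next two lemmas provide one good value of $g$ and show that a single piece $\Gamma_i$ has little influence on $g$.

\begin{lm}\label{start}
We have $\max_{|\zeta|\le1}g(\zeta\mathbf 1_\Sigma)\ge-C\log q$.
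\end{lm}

\begin{proof}
The operator $-imP^t\mathbf 1_\Sigma P$ is diagonal, with entries $|\tau_\nu|\le|m|$. The shell contains $\{r^{-2}<1-|x|\le r^{-1/2}\}$. So for $\nu\le2r$, Lemma \ref{layer} gives $|\tau_\nu|=|m\eta_\nu|+\Ot(1/r)\ge c/q$.

Let $\varrho=q^n$, with $n$ a large constant; thus $\varrho=\Ot(1)$. We claim that some $\zeta\in[\varrho,2\varrho]$ satisfies
\begin{equation}\label{avoid}
|\sigma_\nu^{-1}+\zeta\tau_\nu|\ge2C_1\quad\text{for all }\nu .
\end{equation}
For $\nu>2r$ this is automatic by \eqref{tail}. Each $\nu\le2r$ excludes an interval of length at most $Cq$, and this interval meets $[\varrho,2\varrho]$ only if $1\le\sigma_\nu^{-1}\le3|m|\varrho$. In that case \eqref{b2} and \eqref{slope} first give $\nu\ge r/2$, and then $|\varphi_\nu-\log r|\le Cn\log q$. By \eqref{slope} there are at most $Cnq\log q$ such values of $\nu$. The excluded length is at most $Cnq^3$, which is less than $\varrho$ for all $q\ge2$ once $n$ is large. This proves the claim.

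For this $\zeta$, let $D$ be diagonal with entries $(\sigma_\nu^{-1}+\zeta\tau_\nu)^{-1}$. By \eqref{factor} and \eqref{lin},
\[
f=\det(I+T'D)\prod_\alpha(1+\zeta\tau_\nu\sigma_\nu).
\]
Here $\|T'D\|\le\frac12$ and $\|T'D\|_1\le Cr^{d-1}$, so the first factor has modulus at least $\exp(-Cr^{d-1})$. By \eqref{avoid},
\[
1+\sigma_\nu\le|1+\zeta\tau_\nu\sigma_\nu|+(2|m|\varrho+1)\sigma_\nu\le C\varrho\,|1+\zeta\tau_\nu\sigma_\nu| .
\]
Using this for $\nu\le2r$ and \eqref{tail} for $\nu>2r$, we get $g(\zeta\mathbf 1_\Sigma)\ge-C\log\varrho$. On the other hand, \eqref{ext} and \eqref{tail} give $g(\zeta'\mathbf 1_\Sigma)\le C\log\varrho$ for $|\zeta'|\le4\varrho^2$. Apply the three circles theorem with radii $1$, $2\varrho$ and $4\varrho^2$.
\end{proof}

\begin{lm}\label{patch}
There is $C_0$ with the following property. If $|w|\le r^{1/2}$ on one set $\Gamma=\Gamma_i$ and $|w|\le1$ elsewhere, then $g(w)\le C_0-1$.
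\end{lm}

\begin{proof}
The set $\Gamma$ lies in a ball of radius $\delta=C(\log r)^{-1/(d-1)}$ about some $x_0\in\B$. We first show that
\begin{equation}\label{lowrank}
\mathbf 1_\Gamma PS=F_1+F_2,\qquad\rank F_1\le C(\delta r)^{d-1},\qquad\|F_2\|\le1/r .
\end{equation}
Note that $\|u_\alpha\|_{L^2(\B_t)}^2=t^2\sigma_\nu(t\lambda)/\pi$. Let $u=PSh$ with $\|h\|=1$, and let $t=1+2\delta$. The series for $u$ converges in $\B_t$ to a solution of $(\Delta+\lambda^2)u=0$, and
\[
\|u\|_{L^2(\B_t)}^2\le t^2\sup_\nu\frac{\sigma_\nu(t\lambda)}{1+\sigma_\nu(\lambda)}\le e^{C\delta r}.
\]
Here we used \eqref{tail} for $\nu\ge2tr$, and \eqref{mu} and \eqref{b2} for smaller $\nu$.

Now expand $u(x_0+x)=\sum c_\alpha u_\alpha(x)$ in $\B_{2\delta}$. The terms are orthogonal on every concentric ball. If $\nu\ge4\delta r$ and $s\le2\delta$, then $\Re\mu_\nu(s\lambda)\ge\frac{\sqrt3}2\nu$. Since $\sqrt3\log2>1$, \eqref{mu} and \eqref{b2} give
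\[
\|u_\alpha\|^2_{L^2(\B_\delta)}\le e^{-\nu}\|u_\alpha\|^2_{L^2(\B_{2\delta})}
\]
for such $\nu$. Let $F_1h$ be the restriction to $\Gamma$ of the terms with $\nu<C'\delta r$. For $C'$ large this proves \eqref{lowrank}.

By \eqref{lin}, \eqref{lowrank} and \eqref{tail}, $M=I+Q_1+Q_2$ with
\[
\rank Q_1\le Cr^{d-1}/\log r,\qquad\|Q_2\|_1\le Cr^{d-1},\qquad\|Q_1+Q_2\|\le Cr^{1/2}.
\]
The singular values satisfy $s_{l+\rank Q_1}(Q_1+Q_2)\le s_l(Q_2)$. So Weyl's inequality gives
\[
\log|\det M|\le(\rank Q_1)\log r+\|Q_2\|_1\le Cr^{d-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We reveal the variables $z_i=\varepsilon\xi_i$ one at a time. For $0\le i\le k$ put
\[
G_i(z_1,\dots,z_i)=C_0-\max_{|z_{i+1}|,\dots,|z_k|\le1}g\Big(\sum_lz_l\mathbf 1_{\Gamma_l}\Big),
\]
the maximum being over complex values. By the two lemmas, $1\le G_0\le C\log q$.

Fix $z_1,\dots,z_{i-1}\in[-\varepsilon,\varepsilon]$ with $G_{i-1}<\infty$. The function $z\mapsto-G_i(z_1,\dots,z_{i-1},z)$ is subharmonic in $|z|\le r^{1/2}$, and it is negative there by Lemma \ref{patch}. Its maximum on the unit disc is $-G_{i-1}$. By the three circles theorem it is at most $-G_{i-1}(1-3/\log r)$ for $|z|\le3$. Thus (R) applies to
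\[
u(z)=\tfrac13(\log r)\big(1-G_i(z_1,\dots,z_{i-1},z)/G_{i-1}\big).
\]
With $x_i=-u(z_i)\ge0$ we obtain
\[
G_i=G_{i-1}\Big(1+\frac{3x_i}{\log r}\Big),\qquad\mathbb E\big(e^{cx_i}\mid z_1,\dots,z_{i-1}\big)\le C/\varepsilon .
\]
In particular $G_i$ is almost surely finite. By iteration and Markov's inequality, with probability at least $1-r^{-A}$,
\[
c\sum_ix_i\le k\log(C/\varepsilon)+A\log r .
\]
Since $k\le C\log r$ and $\varepsilon\le\frac12$, on this event
\[
G_k\le G_0\exp\Big(\frac3{\log r}\sum_ix_i\Big)\le\varepsilon^{-C}\log q .
\]
Finally $\cR=C_0-G_k+O(\log q)$ by Lemma \ref{sums}.
\end{proof}

\section{THE THIRD TERM}\label{S4}

Let $V\in C(\overline\B)$ and $v=V|_\Sp$. In this section constants may depend on $V$. We compare $M$ with a Toeplitz matrix with symbol $v$ and prove a quantitative Szeg\H o theorem for its singular values; compare \cite{Wi}. The passage from a regularized determinant to the true one, given a polynomial bound on the inverse, is familiar from random matrix theory \cite{GWZ}.

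For $\lambda\in\cG$ let $\Pi$ be the projection onto the $Y_\alpha$ with $\nu\le L+\log^4r$. Its rank is $D=D_0(\theta)r^{d-1}+\Ot(r^{d-2})$. Put
\[
\Psi=U+\sum_{\alpha:\ \nu\le L+\log^4r}\log|m\eta_\nu|,\qquad\ell_\tau=\tfrac12\big\langle\log(|v|^2+\tau^2)\big\rangle\quad(\tau\ge0).
\]

\begin{lm}\label{model}
In $\cG$ we have $r^{1-d}(\Psi-H_2)=O(\log(2/\sin\theta))$. For fixed $\theta\in(0,\pi)$ this quantity tends, as $r\to\infty$, to
\[
\Psi_0(\theta)=\frac2{(d-2)!}\int_0^{L(e^{i\theta})}\log\frac{|m|}{4|s^2-e^{2i\theta}|}\,s^{d-2}\,ds .
\]
Moreover $\frac1{2\pi}\int_0^\pi(\Psi_0+D_0\ell_0)\,d\theta=\beta_m(V)$.
\end{lm}

\begin{proof}
The bound follows from Lemma \ref{sums}. By \eqref{slope}, \eqref{b2} and \eqref{tail},
\[
\Psi=\sum_{\alpha:\ \nu<L}\log|m\eta_\nu\sigma_\nu|+\Ot(r^{d-2}).
\]
Fix $\theta$. By Lemma \ref{layer} and \eqref{debye}, the summand is $2\varphi_\nu+\log(|m|/(4|\mu|^2))+o(1)$, uniformly for $\nu\ge r^{1/2}$. For smaller $\nu$ the error is $O(\log r)$, by \eqref{b2}. Now use \eqref{riemann} and $|\mu|^2=r^2|(\nu/r)^2-e^{2i\theta}|$; what remains is a Riemann sum for $\Psi_0$. The last assertion follows from the substitution $z=e^{i\theta}/s$.
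\end{proof}

\begin{prop}\label{szego}
(a) For fixed $\theta\in(0,\pi)$ and $\tau\in(0,1]$ we have $\log|f|\le\Psi+D\ell_\tau+o(r^{d-1})$.

(b) Suppose $V\in C^1(\overline\B)$ and $\langle|v|^{-1/2}\rangle<\infty$. Then $\log|f|=\Psi+D\ell_0+o(r^{d-1})$, uniformly over those $\lambda\in\cG$ for which $\|M^{-1}\|\le r^B$.
\end{prop}

\begin{proof}
In Steps 1 and 2 we assume $V\in C^1(\overline\B)$. Let $n=\lfloor r^{1/3}\rfloor$. By Jackson's theorem there is a polynomial $v_n$ of degree at most $n$ with $|v-v_n|\le C/n$ on $\Sp$. Its matrix element between $Y_\alpha$ and $Y_{\alpha'}$ vanishes unless $|\nu-\nu'|\le n$.

\emph{Step 1: reduction to a Toeplitz matrix.} By Lemma \ref{layer}, $\|(1-|x|)P\Pi\|=\Ot(1/r)$. So \eqref{born} gives
\[
\Pi T\Pi=-im\,\Pi P^tv_n(x/|x|)P\Pi+O(1/n).
\]
The same lemma shows that for $\nu,\nu'\le3r$ with $|\nu-\nu'|\le n$,
\[
\int_0^1\psi_\nu\psi_{\nu'}\,t\,dt=\vartheta_\nu\eta_\nu\vartheta_{\nu'}+\Ot(n/r).
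\]
Let $\vartheta$ and $\eta$ be the corresponding diagonal matrices. Summing the errors over the $2n+1$ block diagonals, we find
\[
\Pi T\Pi=-im\,\vartheta\eta\,(\Pi v\Pi)\,\vartheta+\Ot(r^{-1/3}).
\]
By \eqref{slope}, \eqref{b2} and \eqref{tail}, $\|(I-\Pi)S\|_1=O(r^{-\infty})$, and the entries of $S$ with $\nu\le L-\log^4r$ are $1+O(r^{-\infty})$. Define the $D\times D$ matrix $Q$ by $\Pi M\Pi=-im\,\vartheta\eta Q\vartheta$. Then
\begin{gather}
\|M-(\Pi M\Pi\oplus I)\|_1=O(r^{-\infty}),\label{trunc}\\
Q=\Pi v\Pi+Q_1+Q_2,\quad\rank Q_1=\Ot(r^{d-2}),\quad\|Q_1\|=\Ot(1),\quad\|Q_2\|=\Ot(r^{-1/3}).\label{toep}
\end{gather}

\emph{Step 2: the regularized determinant.} Put $\ld_\tau Q=\frac12\log\det(Q^*Q+\tau^2)$. We claim that
\begin{equation}\label{reg}
\ld_\tau Q=D\ell_\tau+O(r^{d-1-1/5})\quad\text{for }r^{-1/10}\le\tau\le1 .
\end{equation}
A perturbation of norm $\delta$ changes $\ld_\tau$ by at most $D\delta/\tau$. By interlacing, a perturbation of rank $l$ changes it by $O(l\log r)$, as long as all norms are at most $r$. So by \eqref{toep} we may replace $Q$ by $\Pi v_n\Pi$. We may likewise replace $v$ by $v_n$ in $\ell_\tau$.

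Let $h=|v_n|^2+\tau^2$. The matrices $\Pi\bar v_n\Pi v_n\Pi+\tau^2$ and $\Pi h\Pi$ have spectra in $[\tau^2,C]$, and their difference has rank $O(nr^{d-2})$. So the logarithms of their determinants differ by $O(nr^{d-2}\log r)$. For $h_s=1-s+sh$, $0\le s\le1$, write
\[
\Pi(h-1)\Pi=(\Pi h_s\Pi)\,\Pi\frac{h-1}{h_s}\Pi+\Pi h_s(I-\Pi)\frac{h-1}{h_s}\Pi .
\]
The last term has rank $O(nr^{d-2})$ and norm $O(\tau^{-2})$. The kernel of $\Pi$ is constant on the diagonal of $\Sp\times\Sp$. Therefore
\[
\partial_s\log\det(\Pi h_s\Pi)=D\langle\partial_s\log h_s\rangle+O(nr^{d-2}\tau^{-4}).
\]
Integration in $s$ proves \eqref{reg}.

\emph{Step 3: proof of (a).} Let $V$ be merely continuous, and define $Q$ as before. Then \eqref{trunc} still holds. Fix $\theta$ and $\tau$, and approximate $V$ uniformly by $C^1$ functions. By \eqref{born} and \eqref{reg}, $\ld_\tau Q=D\ell_\tau+o(r^{d-1})$. Write $Q=Q'(Q^*Q+\tau^2)^{1/2}$, where $\|Q'\|\le1$. By \eqref{factor} and \eqref{trunc},
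\[
\log|f|=\Psi+\ld_\tau Q+\log\big|\det\big((Q'\oplus I)+F\big)\big|,\qquad\|F\|_1=O(r^{-\infty}).
\]
The last term is at most $\|F\|_1$, because $Q'\oplus I$ is a contraction.

\emph{Step 4: proof of (b).} If $\|M^{-1}\|\le r^B$, then \eqref{trunc} gives $\log|f|=\Psi+\log|\det Q|+o(1)$. It also shows that every singular value $s$ of $Q$ is at least $r^{-B-1}$. Take $\tau=r^{-1/10}$. Treating $s\ge\tau$ and $s<\tau$ separately, we see that
\[
\log\frac{s^2+\tau^2}{s^2}\le C(\log r)\log\frac{s^2+4\tau^2}{s^2+\tau^2}.
\]
Hence
\[
0\le\ld_\tau Q-\log|\det Q|\le C(\log r)(\ld_{2\tau}Q-\ld_\tau Q).
\]
Also $\ell_0\le\ell_\tau\le\ell_{2\tau}\le\ell_0+C\tau^{1/2}\langle|v|^{-1/2}\rangle$. With \eqref{reg} we obtain
\[
\log|\det Q|=D\ell_0+\Ot(r^{d-1-1/20}).\qedhere
\]
\end{proof}

\section{PROOFS OF THEOREMS \ref{T3}, \ref{T4}, AND \ref{T1}}\label{S5}

Let $\Phi_{r,m}(V)=\frac1{2\pi}\int_0^\pi\cR(re^{i\theta})\,d\theta$ be the integral in \eqref{main}. For fixed $m$ and large $r$ it is continuous on the ball $\|V\|_\infty<r^{1/2}$. Indeed, $f$ depends continuously on $V$, uniformly near the half-circle, and has no zeros near its endpoints. The finitely many zeros $\lambda_i$ near the half-circle move continuously and can be factored out, and $\int_0^\pi\log|re^{i\theta}-\lambda_i|\,d\theta$ is continuous in $\lambda_i$. In particular, for continuous $\omega$, the conclusions of Theorems \ref{T3} and \ref{T4}(a) define Borel sets, since they can be tested at rational $r$.

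\subsection{Asymptotics for almost every potential}

Negligible sets are handled by averaging. Let $E$ be negligible, and let $\mathcal I$ be $[r-1/r,r]$ or $[r,r+1/r]$. By Lemma \ref{negl},
\begin{equation}\label{avg}
\frac1{|\mathcal I|}\int_{\mathcal I}\int_{\{\theta:\ te^{i\theta}\in E\}}\big(t+|\cR(te^{i\theta})|\big)\,d\theta\,dt\to0\quad\text{as }r\to\infty .
\end{equation}
Since $N_{V,m}$ is nondecreasing, $N_{V,m}(r)$ lies between its means over these two intervals. On them $\cN_d$ varies by $O(r^{d-2})$.

\begin{proof}[Proof of Theorem \ref{T3}]
After decreasing $\omega$, we may assume that it is continuous and nondecreasing. Take $\varepsilon_j=1/\log(9+\omega(r_j))$. Fix $V$ and $m$, and consider $V+W'+W''$. Apply Proposition \ref{inverse} conditionally on $W''$, and Proposition \ref{sharp} with Lemma \ref{negl} conditionally on $W'$. Almost surely, for large $\lambda$ outside a negligible set,
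\[
\cR\ge-C\log r\ \text{ for all }\theta,\qquad\cR\ge-\log^C(9+\omega(r))\log(2/\sin\theta)\ \text{ in }\cG .
\]
Average \eqref{main} over $[r-1/r,r]$ and use \eqref{avg}. This gives
\[
N_{V+W'+W'',m}(r)\ge\cN_d(r)-Cr^{d-1}\log^C(9+\omega(r))
\]
for all large $r$. The error is $o(r^{d-1}\omega(r))$, and Theorem \ref{T2} supplies the upper bound. There are countably many $m$, and the law of $W'+W''$ does not depend on $V$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
Fix $V\in C^1(\overline\B;\F)$, and let $v$ be the boundary value of $V+W'$. The constant term of $W'$ is $\xi_0$, and $\mathbb E|c+\xi_0|^{-1/2}\le2$ for all $c\in\C$. So almost surely $\langle|v|^{-1/2}\rangle<\infty$, and then $\beta_m(V+W')$ is finite.

By Propositions \ref{inverse} and \ref{szego}(b), the following holds almost surely outside a negligible set. We have $\cR=O(\log r)$ for all $\theta$, and
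\[
\cR=r^{1-d}(\Psi-H_2)+D_0(\theta)\ell_0+o(1)\quad\text{uniformly in }\cG .
\]
By Lemma \ref{model}, dominated convergence and \eqref{avg}, the mean of \eqref{main} over either interval $\mathcal I$ tends to $\beta_m(V+W')$. This proves the expansion.
\end{proof}

\subsection{Baire typical potentials}

The passage from a dense set to a dense $G_\delta$ set follows the pattern of \cite{CH1} and \cite[Section 4.2]{Cu}. Below, an inequality involving $\Phi_{r,m}(V)$ is understood to include the conditions that $r$ is large and $\|V\|_\infty<r^{1/2}$.

\begin{proof}[Proof of Theorem \ref{T4}(b)]
By \eqref{upper} we may apply Fatou's lemma in \eqref{main}. Proposition \ref{szego}(a) and Lemma \ref{model} then bound the upper limit by $\frac1{2\pi}\int_0^\pi(\Psi_0+D_0\ell_\tau)\,d\theta$. As $\tau\to0$ this decreases to $\beta_m(V)$. The set where equality holds for every $m$ is therefore
\[
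\bigcap_m\bigcap_{n\ge1}\bigcup_{r>n}\{V:\Phi_{r,m}(V)>\beta_m(V)-1/n\}.
\]
This is a $G_\delta$ set, because $\beta_m$ is upper semicontinuous. It is dense by part (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T2} and \eqref{main}, the set in the statement is
\[
\bigcap_m\bigcap_{n\ge1}\bigcup_{r>n}\{V:\Phi_{r,m}(V)>-\omega(r)/n\}.
\]
This is a $G_\delta$ set, and it is dense by Theorem \ref{T3}.

For the last assertion, fix $m$ and write an arbitrary function of $r$ as $\cN_d(r)+r^{d-1}\chi(r)$. Suppose that
\begin{equation}\label{contra}
\varlimsup_{r\to\infty}\big(\Phi_{r,m}(V)-\chi(r)\big)=0
\end{equation}
on a Baire typical set. For each nonzero $V$ in this set, Theorem \ref{T2} gives
\[
\varliminf_{r\to\infty}\chi(r)\le C_d+\frac{b_d}2\log(|m|\|V\|_\infty).
\]
Such $V$ can be arbitrarily small, so $\chi(s_j)\to-\infty$ along some sequence $s_j\uparrow\infty$. Choose $\omega\to\infty$ with $\omega(s_j)\le|\chi(s_j)|$ for large $j$. By Theorem \ref{T3}, the upper limit in \eqref{contra} is $+\infty$ for a dense set of $V$. The set where it is $+\infty$ is also a $G_\delta$ set. We have found two disjoint Baire typical sets, which contradicts Baire's theorem.
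\end{proof}

\end{document}
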